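\documentclass[aip,jcp,amsmath,amssymb,reprint,onecolumn]{revtex4-1}
\newcommand{\ave}[1]{\left\langle #1 \right\rangle}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\hl}{\hat\lambda}

\begin{document}
\title{Note: Microscopic derivation of the quartic density of states near jamming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Near the jamming transition, the vibrational density of states $D(\omega)$ is
governed by a frequency $\omega_*$ proportional to the excess contact number
$\delta z$. The perceptron in the thermodynamic limit~\cite{FPUZ} and the
effective medium theory~\cite{EMT} give a plateau above $\omega_*$ and, at
marginal stability, a quadratic law below it. Simulations show a third regime
once the phonons are discarded~\cite{MSI}:
\begin{align}
D(\omega)\sim
\begin{cases}
{\rm constant} & (\omega\gtrsim\omega_*),\\
(\omega/\omega_*)^2 & (\omega_{\rm ex0}\ll\omega\ll\omega_*),\\
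(\omega/\omega_*)^4 & (\omega\ll\omega_{\rm ex0}),
\end{cases}
\label{three}
\end{align}
with $\omega_{\rm ex0}\propto\delta z$. The modes of the last regime occupy a
volume of order $1/\delta z$~\cite{SMWI}.

Ikeda~\cite{Ikeda,Ikeda2} accounted for eq.~(\ref{three}) by cutting the solid
into independent cells. Each cell is given the spectrum of an infinite
mean-field system at a random distance $\varepsilon$ from marginal stability.
The distribution $\PP(\varepsilon)$ is postulated: its width
$\varepsilon_{\rm ex0}$ is a free parameter, and the exponent $4$ comes from
the assumption $0<\PP(0)<\infty$. Effective medium and random matrix approaches
to the quartic law start from a prescribed distribution of
stiffnesses~\cite{SMI,Stanifer}. The law does follow from energy minimization
for anharmonic oscillators~\cite{GPS,GC} and on a transition line of their
mean-field version~\cite{BLRUZ}. Pettinari \textit{et al.}~\cite{PLD} recently
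showed that the exponent on that line depends on the chosen disorder, and
recovered the value $4$ in the glass phase through simulations and a simplified
model. These oscillator models have no isostatic point and do not give the
dependence on $\delta z$. We know of no derivation of the whole of
eq.~(\ref{three}) from an energy function.

In this note, we prove eq.~(\ref{three}) for the ground state of a finite
perceptron with fixed contacts, making no assumption on its stability. We
determine the mode count up to constant factors from the plateau down to zero
frequency, uniformly in the size and in $\delta z$. We also obtain the
amplitude of the quartic law, a further $\omega^3$ regime, and the exact joint
distribution of the pre-stress and the spectrum. The latter shows that
$\PP(\varepsilon)\propto\varepsilon^{3/2}$, so that the quartic law holds here
although $\PP(0)=0$.

A cell is a unit vector $x\in\mathbb{R}^N$ with $M=N+\nu$ contacts and energy
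\begin{align}
E(x)=\frac12\sum_{\mu=1}^{M}h_\mu(x)^2,\qquad
h_\mu(x)=\xi_\mu\cdot x-\sigma b_\mu ,
\label{model}
\end{align}
where the $b_\mu$ and the components of the $\xi_\mu$ are independent standard
Gaussians. The stationary points and minimal energy of this model were studied
by Fyodorov and Tublin~\cite{FT}, see also Ref.~\onlinecite{Vivo}. Put
$W=\sum_\mu\xi_\mu\xi_\mu^T$, with eigenvalues $s_1<\dots<s_N$, and
$F=\sigma\sum_\mu b_\mu\xi_\mu$. Given $W$, the vector $F$ is Gaussian with
covariance $\sigma^2W$. Almost surely there is exactly one pair $(x,\zeta)$ with
\begin{align}
(W-\zeta)x=F,\qquad |x|=1,\qquad \zeta<s_1 .
\label{gs}
\end{align}
This $x$ is the ground state, since
$E(x')-E(x)=\frac12(x'-x)^T(W-\zeta)(x'-x)$ for $|x'|=1$. The multiplier
$\zeta$ is the pre-stress. The Hessian $H$ is the restriction of the form
$W-\zeta$ to $x^\perp$. From its eigenvalues $\lambda_1<\dots<\lambda_{N-1}$ we
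define
\begin{align}
D(\omega)=\frac1N\Big\langle\sum_k\delta\big(\omega-\sqrt{\lambda_k/N}\big)\Big\rangle,
\qquad
\bar D(\omega)=\frac1\omega\int_0^\omega D(\omega')d\omega' .
\end{align}
The scaling variables are
\begin{align}
\omega_*=\delta z=\frac{\nu}{N},\qquad y=\frac{\omega}{\omega_*},\qquad
\eta=\frac{\sigma\sqrt N}{\nu^{1/3}},\qquad
\kappa=\min\{\eta^6,\eta^2\nu^{2/3}\}.
\end{align}
The scale $\eta\sim1$ is the analogue of the critical field $N^{-1/6}$ of the
spherical spin glass~\cite{FLD,Baik}. Below, $c$ and $C$ are positive constants
that may change from line to line. We write $f\lesssim g$ for $f\le Cg$, and
$f\asymp g$ if also $g\lesssim f$. Constants are absolute unless we say
otherwise.

\medskip
\noindent\textit{Theorem.} There is an absolute constant $N_0$ such that the
following holds for $N\ge N_0$, $5\le\nu\le N$ and $0<\sigma\le1$.

(i) If $\eta\le\eta_0$, then for all $0<\omega\le1$, with constants depending
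only on $\eta_0$,
\begin{align}
\bar D(\omega)\asymp
\min\left\{1,\;y^2,\;\nu^{1/3}y^3,\;\nu^{2/3}\eta^{-1/2}y^4\right\}.
\label{main}
\end{align}

(ii) For every $\eta$, the limit $A=\lim_{\omega\to0}D(\omega)/y^4$ exists, and
\begin{align}
\nu^{2/3}\eta^{-1/2}e^{-C\kappa}\lesssim A\lesssim\nu^{2/3}\eta^{-1/2}e^{-c\kappa}.
\label{amp}
\end{align}

(iii) As $\delta z\to0$ at fixed $\nu$ and $\eta$, $\bar D(\omega_*y)$
converges to a function of $y$ at every continuity point of that function. The
limit obeys eq.~(\ref{main}) for all $y>0$.
\medskip

For $\eta\asymp1$, eq.~(\ref{main}) has exactly the three regimes of
eq.~(\ref{three}), with $\omega_{\rm ex0}=\nu^{-1/3}\omega_*$. It also gives the
prefactor $\varepsilon_{\rm ex0}^{-1}$ of Ref.~\onlinecite{Ikeda}, now with
$\varepsilon_{\rm ex0}\asymp\nu^{-2/3}$. Cells of size $N\propto1/\delta z$ have
fixed $\nu$, so that $\omega_{\rm ex0}\propto\delta z$ and the spectra collapse
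by (iii).

The theorem also describes a class of minima of the one-sided perceptron, with
$M_0\ge M$ gaps $h_\mu$ as above and energy
$\frac12\sum_\mu h_\mu^2\theta(-h_\mu)$. Call a local minimum network stable if
no gap vanishes and it is the ground state of eq.~(\ref{model}) built from its
own contacts. Fix a set of $M$ indices and the ground state $x$ of
eq.~(\ref{model}) for that set. Almost surely all $h_\mu(x)\ne0$. Indeed, the
gaps outside the set are Gaussian, and those inside form a nonzero vector with
a rotation invariant law. Reversing the sign of one pair $(\xi_\mu,b_\mu)$
reverses $h_\mu(x)$, but preserves $x$, $H$ and the law of the disorder. The
signs of the gaps are therefore uniform and independent of the spectrum, and
the set is the contact set of $x$ with probability $2^{-M_0}$. Hence the mean
density of states, summed over the network stable minima with $M$ contacts, is
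exactly $\binom{M_0}{M}2^{-M_0}D(\omega)$.

\medskip
We first derive the exact distribution, which explains the exponent. For fixed
$W$, eq.~(\ref{gs}) maps $(x,\zeta)$ injectively onto almost all $F$, with
Jacobian $\det H$. By rotation invariance we may take $x$ to be the first basis
vector, and write
\begin{align}
W=\begin{pmatrix}t+|v|^2&v^TB^{1/2}\\ B^{1/2}v&B\end{pmatrix},\qquad H=B-\zeta .
\end{align}
Under the Wishart law $B$, $v$ and $t$ are independent. The density of $B$ is
proportional to $(\det B)^{\nu/2}e^{-{\rm tr}B/2}$, $v$ is standard Gaussian,
and $t$ is $\chi^2_{\nu+1}$. In the density of $F$ we substitute
$\det W=t\det B$ and $F^TW^{-1}F=|v|^2+(t-\zeta)^2/t$. By the Schur complement,
$\zeta<s_1$ is equivalent to $H>0$ and $t>\zeta(1+v^TH^{-1}v)$. With
$a=(\nu-1)/2$, the joint density on $\lambda_k>\max\{0,-\zeta\}$ is thus
\begin{align}
P(\zeta,\{\lambda_k\})\propto{}&
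\prod_{j<k}|\lambda_j-\lambda_k|
\prod_k\lambda_k(\lambda_k+\zeta)^ae^{-(\lambda_k+\zeta)/2}\nonumber\\
&\times\int_0^\infty dt\,t^{\nu/2-1}e^{-t/2-(t-\zeta)^2/(2\sigma^2t)}\,
\Pr\Big[\zeta\Big(1+\sum_k\frac{v_k^2}{\lambda_k}\Big)<t\Big],
\label{exact}
\end{align}
where the $v_k$ are now independent centered Gaussians of variance
$\sigma^2/(1+\sigma^2)$.

Let one eigenvalue, say $\lambda_1$, tend to zero at fixed $N,\nu,\sigma$. For
$\zeta>0$, the probability in eq.~(\ref{exact}) divided by $\sqrt{\lambda_1}$
is bounded by a multiple of $\sqrt{t/\zeta}$. It tends to a positive multiple of
$\langle(t/\zeta-1-\sum_{k\ge2}v_k^2/\lambda_k)_+^{1/2}\rangle$. The range
$-\lambda_1<\zeta<0$ contributes $O(\lambda_1^2)$. By dominated convergence, the
mean eigenvalue density is asymptotic to a positive multiple of
$\lambda^{3/2}$, so $A$ exists and is positive. One factor $\lambda$ comes from
the Jacobian and a factor $\sqrt\lambda$ from the absence of a deeper minimum,
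as Gurarie and Chalker found for a single coordinate~\cite{GC}.

At fixed $B$, the cell becomes marginal at the pre-stress $\zeta+\lambda_1$.
The variable of Ref.~\onlinecite{Ikeda} is therefore
$\varepsilon=\lambda_1/(\zeta+\lambda_1)$. Substituting
$\lambda_1=\zeta\varepsilon/(1-\varepsilon)$ in the same argument gives
\begin{align}
\PP(\varepsilon)={\rm const}\times\varepsilon^{3/2}\,(1+o(1))\qquad(\varepsilon\to0).
\label{peps}
\end{align}

\medskip
The rest of the proof needs estimates on $W$ that are uniform in $N$ and $\nu$.
We begin with the positions of its eigenvalues. Let
\begin{align}
\ell=\frac{\nu^2}{N},\quad \Delta=\frac{\nu^{4/3}}{N},\quad
\Phi(\tau)=\min\{\tau^{3/2},\nu^{2/3}\tau^{1/2}\},\quad
\gamma_k=\Phi^{-1}(k)=\max\{k^{2/3},\nu^{-4/3}k^2\},
\end{align}
so that $\gamma_N=N/\Delta$. The $s_k$ form the Laguerre orthogonal ensemble,
with density proportional to $\prod_ks_k^ae^{-s_k/2}\prod_{j<k}(s_k-s_j)$. We
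use the following theorem of Forrester and Rains~\cite{FR}. Superimpose the
$s_k$ and an independent ensemble $s'_k$ of $N+1$ points with the same $a$. The
even-numbered points $u_1<\dots<u_N$ then form the unitary ensemble with weight
$u^\nu e^{-u}$. In the bidiagonal model~\cite{DE}, the matrix of size $N$ is
obtained by deleting a column from that of size $N+1$. Hence
$s'_k\le s_k\le s'_{k+1}$ in the stochastic order, and
\begin{align}
\Pr[s_k\le s]^2\le\Pr[u_k\le s],\qquad \Pr[s_k>s]^2\le\Pr[u_k>s].
\label{transfer}
\end{align}

The points $r=\sqrt{u_k}$ form a determinantal process. Its kernel is the
projector $\Pi$ on the $N$ levels below $E_F=4N+2\nu$ of
\begin{align}
\mathcal{H}=-\partial_r^2+V(r),\qquad V(r)=r^2+(\nu^2-1/4)/r^2,\qquad r>0,
\end{align}
whose eigenfunctions are $r^{\nu+1/2}e^{-r^2/2}L_n^{(\nu)}(r^2)$. With $s=r^2$,
\begin{align}
U\equiv E_F-V=(s-s_-)(s_+-s)/s,\qquad V'=2(s^2-s_-s_+)/r^3,
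\end{align}
where $s_-\asymp\ell$, $s_-\le N/4$ and $4N\le s_+\le6N$. Let $m(\tau)$ be the
mean number of $u_k$ below $s_-+\tau\Delta$. We claim that
\begin{align}
m(-\tau)\lesssim e^{-c\tau^{3/2}}\ \ (\tau\ge0),\qquad
m(\tau)\lesssim\Phi(\tau)\ \ (\tau\ge1),\qquad
m(\tau)\gtrsim\Phi(\tau)\ \ (C\le\tau\le\gamma_N).
\label{mean}
\end{align}
Since $V$ is convex, we may replace it by its tangent at $r$ in the
Feynman--Kac formula. For every $t>0$ this gives
\begin{align}
\Pi(r,r)\le e^{tE_F}e^{-t\mathcal{H}}(r,r)\le(4\pi t)^{-1/2}
\exp\left(tU+t^3V'^2/12\right).
\label{heat}
\end{align}
For $s=s_--\tau\Delta\in[s_-/4,s_-]$ we have $-U\asymp N\nu^{-2/3}\tau$,
$|V'|\lesssim N^{3/2}/\nu$ and $|dr/d\tau|\asymp\nu^{1/3}/\sqrt N$. Taking
$t=c(1+\sqrt\tau)\nu^{2/3}/N$ bounds the density in $\tau$ by
$Ce^{-c\tau^{3/2}}$. For $s<s_-$ the squares of the occupied eigenfunctions
increase with $r$, since they vanish at $0$ and $V>E_F$. The region $s<s_-/4$
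therefore contributes at most $C\nu^{2/3}e^{-c\nu}$. As $m(-\tau)=0$ unless
$\tau\lesssim\nu^{2/3}$, the first bound follows.

Now let $s=s_-+\tau\Delta\le2N$. The range $0\le\tau\le1$ contributes $O(1)$, by
eq.~(\ref{heat}) with $t=\nu^{2/3}/N$. For $\tau\ge1$,
\begin{align}
U\asymp N\min\{\nu^{-2/3}\tau,1\},\qquad
|V'|\lesssim(\tau^{-3/2}+N^{-1})U^{3/2},\qquad
\int\sqrt U\,dr\asymp\Phi(\tau),
\end{align}
where the integral runs over the interval corresponding to $[\tau/2,\tau]$.
Taking $t=1/U$ gives $\Pi(r,r)\lesssim\sqrt U$. This proves the second bound,
which is trivial for $\tau\ge\gamma_N$. For the third, place in that interval
disjoint normalized smooth bumps $\varphi$ of width $C_1/\sqrt U$. Take $C_1$
large, and then $\tau$ and $N$ large. There are $\gtrsim\Phi(\tau)$ bumps, and
the one centered at $r$ has $\|(\mathcal{H}-V(r))\varphi\|\le U(r)/2$. This
implies $\|(1-\Pi)\varphi\|\le1/2$, so its support contains on average at least
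$\|\Pi\varphi\|^2\ge3/4$ points. This proves eq.~(\ref{mean}).

We now set
\begin{align}
z_k=(s_k-s_-)/\Delta,\qquad d_k=z_k-z_1,\qquad w_k=s_k/\ell=w_1+\nu^{-2/3}d_k .
\end{align}
The number of $u_k$ in an interval is a sum of independent Bernoulli
variables~\cite{HKPV}. The Markov and Chernoff bounds, with
eqs.~(\ref{transfer}) and (\ref{mean}), give for $\tau\ge0$ and real $L\ge k$
\begin{align}
\Pr[z_1\le-\tau]\lesssim e^{-c\tau^{3/2}},\qquad
\Pr[z_k\le c\gamma_k]\lesssim e^{-ck},\qquad
\Pr[z_k\ge C\gamma_L]\lesssim e^{-cL}.
\label{tails}
\end{align}
When $L\gtrsim N$, the last bound follows instead from
$\Delta\gamma_L\ge L^2/N$ and the standard inequality
$\Pr[\sqrt{s_N}\ge\sqrt M+\sqrt N+u]\le e^{-u^2/2}$.

By eq.~(\ref{tails}), $\Pr[z_k\ge Cu^2\gamma_k]\lesssim e^{-cuk}$ for $u\ge1$.
Also, the largest $k$ with $z_k\le c\gamma_k$ has an exponential tail, and for
all larger $k$ either $d_k\gtrsim\gamma_k$ or $\gamma_k\lesssim|z_1|$. Hence
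there is a random variable $X\ge1$, each of whose moments is bounded by an
absolute constant, such that
\begin{align}
|z_1|\le X,\qquad \gamma_k/X\le1+d_k\le X\gamma_k\quad\text{for all }k.
\label{X}
\end{align}
Let $\bar z_K$ and $\bar w_K$ be the averages of the first $K$ of the $z_k$ and
$w_k$. Let $\FF_K$ denote the data $(\bar z_K,z_{K+1},\dots,z_N)$. For $k>K$ we
have $d_k/K\le z_k-\bar z_K\le d_k$. We can therefore choose $X$ to depend only
on $\FF_2$, and we do so.

\medskip
We next estimate the probability of a small gap $d_2$. Given $\FF_K$, the
ordered deviations $\rho_i=z_i-\bar z_K$, $i\le K$, have a density on
$\sum_i\rho_i=0$ proportional to $\Psi(\rho)\prod_{i<j}(\rho_j-\rho_i)$, where
\begin{align}
\Psi(\rho)=\prod_{i\le K}\bigg[\Big(1+\frac{\rho_i}{\nu^{2/3}\bar w_K}\Big)_+^a
\prod_{k>K}\Big(1-\frac{\rho_i}{z_k-\bar z_K}\Big)_+\bigg].
\end{align}
The product over $i$ of each factor is at most $1$, because $\sum_i\rho_i=0$.
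Using also $\log(1+u)\ge u-u^2$ for $|u|\le1/2$, we get
\begin{align}
\Psi\le1,\qquad \Psi\ge\tfrac12\ \text{ if }\ \Gamma_K|\rho|^2\le\tfrac14,\qquad
\Gamma_K=\frac{a}{\nu^{4/3}\bar w_K^2}+\sum_{k>K}\frac1{(z_k-\bar z_K)^2}.
\label{cluster}
\end{align}

To control $\Gamma_2$ we need an elementary fact. Let $T>0$ have density
$t^2\psi(t)$ with $\psi$ log-concave, and let $\Pr[T\ge1]\ge1/4$. Then
$\Pr[T\le t]\lesssim t^3$. Indeed, $\psi\le64$ at some point of $[1/4,1/2]$. If
$\psi(t_0)=64J$ with $J>1$ and $t_0<1/4$, log-concavity gives
$\psi(t)\le64J^{-t}$ for $t\ge1$, which forces $J\lesssim1$.

Both $w_1$ and $d_3$ have densities of this form, because marginals of
log-concave functions are log-concave~\cite{Prekopa}. For $w_1$ this uses
$a\ge2$. For $d_3$, the joint density divided by $(s_3-s_1)^2$ is log-concave,
since $(s_2-s_1)(s_3-s_2)/(s_3-s_1)$ is concave. It remains to show that each of
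them exceeds some $c$ with probability at least $1/4$. For $w_1$ this follows
from eq.~(\ref{tails}) if $\nu$ is large, and from
$\ave{{\rm tr}\,W^{-1}}=N/(\nu-1)$ otherwise. For $d_3$, eq.~(\ref{X}) and the
resulting bound on $w_1$ give an absolute $K$ such that, with probability at
least $1/2$, $\Gamma_K\lesssim1$ and $z_{K+1}-\bar z_K\lesssim1$. On this event
the conditional law of $\rho$ has bounded support and, by eq.~(\ref{cluster}),
bounded density. So $d_3\ge d_2\ge c$ with conditional probability at least
$1/2$. We conclude that $R=1+1/w_1+1/d_3$ has bounded moments of every order
less than $3$.

Take now $K=2$. By eq.~(\ref{cluster}), the conditional density of $d_2$ at $u$
is at most $C\Gamma_2u\Psi$. Moreover
$w_1^{-1/2}\Psi\le(w_2/\bar w_2^2)^{1/2}\le(2/\bar w_2)^{1/2}$, and
$\Gamma_2\bar w_2^{-1/2}\lesssim X^2R^{5/2}$ by eq.~(\ref{X}). H\"older's
inequality with exponents $16$, $16$ and $8/7$ gives
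\begin{align}
\ave{Z\,w_1^{-1/2}\phi(d_2)}\lesssim\ave{Z^{16}}^{1/16}\int_0^\infty u\,\phi(u)\,du
\label{gapup}
\end{align}
for every function $\phi\ge0$ and every $Z\ge0$ depending only on $\FF_2$. In
the other direction, the event
$G=\{X\le C,\ \bar w_2\ge c,\ z_3-\bar z_2\ge c\}$ has probability at least
$1/2$ for suitable constants. On $G$, both $\Gamma_2$ and the range of $d_2$ are
bounded, so eq.~(\ref{cluster}) gives
\begin{align}
\Pr[G,\ d_2\le u]\gtrsim u^2\qquad(u\le c_0).
\label{gaplow}
\end{align}
We take $c_0$ small enough that $w_1,w_2\asymp1$ on this event.

\medskip
We now return to the Hessian. Put $\alpha=(s_1-\zeta)/\Delta>0$ and
$\hl_k=\lambda_k/\Delta$. In the eigenbasis of $W$, the components of $F/\Delta$
are $f_k=\eta\sqrt{w_k}\,g_k$, with $g_k$ independent standard Gaussians. We
write $\Pr_g$ for the probability over the $g_k$ at fixed $W$. The ground state
and the $\hl_k$ are determined by
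\begin{align}
x_k=\frac{f_k}{d_k+\alpha},\qquad \sum_kx_k^2=1,\qquad
\sum_k\frac{x_k^2}{d_k+\alpha-\hl}=0,
\label{secular}
\end{align}
so that $d_k+\alpha\le\hl_k\le d_{k+1}+\alpha$. Let $n(\tau)$ be the mean number
of $\hl_k\le\tau$. Since $\bar D(\omega)=n(\nu^{2/3}y^2)/(\nu y)$, part (i) of
the theorem is equivalent to
\begin{align}
n(\tau)\asymp\tau^2\min\{1,\sqrt{\tau/\eta}\}\quad(\tau\le1),\qquad
n(\tau)\asymp\Phi(\tau)\quad(1\le\tau\le\gamma_N),
\label{goal}
\end{align}
and $A=5\nu^{2/3}\lim_{\tau\to0}\tau^{-5/2}n(\tau)$. The main role is played by
\begin{align}
Q=\sum_{k\ge2}q_kg_k^2,\qquad q_k=\eta^2w_k/d_k^2 .
\end{align}
The $q_k$ decrease with $k$. We will compare them with
\begin{align}
\beta_k=\eta^2\min\{k^{-4/3},\nu^{2/3}k^{-2}\}\asymp\eta^2(1+\nu^{-2/3}\gamma_k)/\gamma_k^2 .
\end{align}
Note that $k\beta_k\ge(\kappa/k)^{1/3}$ for $k\le\kappa$, that the reverse
inequality holds for $k\ge\kappa$, and that $\sum_{j>k}\beta_j\lesssim k\beta_k$.

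For the upper bounds, we first bound the density $p$ of $Q$ at fixed $W$. Let
$S=\sum_{k\ge3}q_k/q_3$. We have
\begin{align}
\frac{q_k}{q_3}\le\Big(\frac{d_3}{d_k}\Big)^2+\nu^{-2/3}\frac{d_3}{w_3}\frac{d_3}{d_k},
\qquad \frac{d_3}{d_k}\lesssim\frac{X^2}{\gamma_k},\qquad \frac{d_3}{w_3}\lesssim X .
\end{align}
The last bound holds because $w_3\gtrsim1$ if $X\le c\nu^{2/3}$, while
$d_3/w_3\le\nu^{2/3}$ always. Summing over $k$ gives $S\lesssim X^4$. Weighting
a $\chi^2_1$ variable by its value turns it into a $\chi^2_3$ variable.
Therefore $up(u)=\sum_kq_kp_k(u)$, where $p_k$ is the density of the independent
sum $Q+q_k\chi^2_2$. Here $p_2\le1/(2q_2)$, and every $p_k\le1/(2q_3)$, because
the density of $q_2g_2^2+q_3g_3^2$ obeys that bound. Thus $up(u)\le S$. The same
identity applied to $p_k$ gives $up_k(u)\le3(\sum_jq_j)\sup p_k$, and hence
$u^2p(u)\le6S^2q_2$. As $w_2\lesssim X$,
\begin{align}
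p^*\equiv\sup_{1/4\le u\le2}p(u)\lesssim X^9\min\{1,\eta^2/d_2^2\}.
\label{pstar}
\end{align}

Let $\tau\le1$, and consider first $d_2\le4\tau$. The number of $\hl_k\le\tau$
is at most $CX^{3/2}$ by eq.~(\ref{X}). It vanishes unless $|f_1|\le\tau$,
because $|f_1|\le\alpha\le\hl_1$. Since
$\Pr_g[|f_1|\le\tau]\lesssim(X/w_1)^{1/2}\min\{1,\tau/\eta\}$,
eq.~(\ref{gapup}) bounds the contribution of this case to $n(\tau)$ by
\begin{align}
C\tau^2\min\{1,\tau/\eta\}.
\label{near}
\end{align}
If $d_2>4\tau$, only $\hl_1$ can be below $\tau$. When it is, $\alpha\le\tau$,
and the last equation in (\ref{secular}) gives $x_1^2\le4\tau/(3d_2)$. The first
two give $1-x_1^2\le Q\le(1+\tau/d_2)^2$. A soft mode thus requires two
independent coincidences,
\begin{align}
|f_1|\lesssim\tau^{3/2}d_2^{-1/2},\qquad |Q-1|\le3\tau/d_2,
\end{align}
and so
\begin{align}
{\Pr}_g[\hl_1\le\tau]\lesssim\tau^{5/2}\eta^{-1}w_1^{-1/2}d_2^{-3/2}p^*.
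\label{far}
\end{align}
By eqs.~(\ref{gapup}) and (\ref{pstar}), this case contributes at most
\begin{align}
C\tau^{5/2}\eta^{-1}\int_{4\tau}^\infty u^{-1/2}\min\{1,\eta^2/u^2\}du
\lesssim\tau^2\min\{1,\sqrt{\tau/\eta}\}.
\end{align}
For $\tau\ge1$, the number of $\hl_k\le\tau$ is at most
$\Phi(2X\tau)\le(2X)^{3/2}\Phi(\tau)$. This proves the upper bounds in
eq.~(\ref{goal}) for every $\eta$, and the upper bound in eq.~(\ref{amp}) for
bounded $\kappa$.

For large $\kappa$, let $L=\lfloor c_1\kappa\rfloor$ and $k=L+1$, with $c_1$
small. We have $k\le N$, because $\kappa\le N\sigma^2$. The event
$\Omega=\{c\gamma_k\le z_k\le C\gamma_k,\ \bar z_2\ge-\gamma_k\}$ depends only
on $\FF_2$, and $\Pr[\Omega^c]\lesssim e^{-cL}$ by eq.~(\ref{tails}). On
$\Omega$ we have $q_k\gtrsim\beta_k$, so $q_k\ge32/L$ if $c_1$ is small enough.
Tilting the law of $Q$ by $e^{-LQ/8}$ gives
\begin{align}
p(u)=e^{Lu/8-\Lambda/2}\,\tilde p(u),\qquad \Lambda=\sum_{j\ge2}\log(1+Lq_j/4),
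\end{align}
where $\tilde p$ is the density with weights $q_j/(1+Lq_j/4)$. The sum $S$ for
these weights is at most $S+\Lambda$, so $u\tilde p(u)\le S+\Lambda$. On
$\Omega$ we have $\Lambda\ge L\log9>2L$, and hence
$p^*\lesssim Se^{L/4-\Lambda/4}\le Se^{-L/4}$. Taking the geometric mean with
eq.~(\ref{pstar}), we obtain in all cases
\begin{align}
p^*\lesssim X^9\left(e^{-L/8}+1_{\Omega^c}\right)\min\{1,\eta/d_2\}.
\end{align}
We insert this into eq.~(\ref{far}) and use eq.~(\ref{gapup}). The term
(\ref{near}) is $o(\tau^{5/2})$, so the upper bound in eq.~(\ref{amp}) follows.

\medskip
We turn to the lower bounds. Let $Y(\alpha)=\sum_{k\ge3}f_k^2/(d_k+\alpha)^2$,
which decreases with $\alpha$. On $G$ we have $q_k\lesssim\beta_k$ for $k\ge3$,
and we claim that
\begin{align}
{\Pr}_g[Y(0)\le1/4]\gtrsim e^{-C\kappa}\qquad\text{on }G.
\label{small}
\end{align}
Take $L=\lceil C_2(1+\kappa)\rceil$ with $C_2$ large. The terms with $k>L$ have
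total mean at most $1/16$, so their sum is at most $1/8$ with probability at
least $1/2$. For $k\le L$ we have $q_k\lesssim\beta_L(L/k)^2\le L/k^2$. These
terms sum to at most $1/8$ if all $|g_k|\le ck/L$, which has probability at
least $c^LL!/L^L\ge e^{-CL}$. This proves eq.~(\ref{small}).

Let $u_0=c_0\min\{1,\eta\}$ and $\tau\le u_0$. Fix a spectrum in $G$ with
$d_2\le u_0$, and fix $f_3,\dots,f_N$ with $Y(0)\le1/4$. On the rectangle
$0<\alpha\le\tau/2$, $|x_1|\le\frac12\sqrt{\tau/u_0}$, consider the map
\begin{align}
(\alpha,x_1)\mapsto(f_1,f_2)=\big(\alpha x_1,\,(d_2+\alpha)x_2\big),\qquad
x_2=\sqrt{1-x_1^2-Y(\alpha)}\ge1/\sqrt2 .
\end{align}
It is injective, since the solution of eq.~(\ref{gs}) is unique. Its Jacobian
has modulus $\alpha\,\partial_\alpha f_2+(d_2+\alpha)x_1^2/x_2\ge\alpha x_2$, so
its image has area $\gtrsim\tau^{5/2}u_0^{-1/2}$. On the image,
$|f_1|,|f_2|\lesssim\eta$, and their Gaussian density is $\gtrsim\eta^{-2}$. The
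trial vector $(x_2,-x_1,0,\dots,0)$ gives
$\hl_1\le\alpha+\frac43d_2x_1^2\le\tau$ there. With eqs.~(\ref{gaplow}) and
(\ref{small}), and $\kappa\ge\eta^2$ for $\eta\ge1$, we obtain
\begin{align}
n(\tau)\gtrsim e^{-C\kappa}\eta^{-2}u_0^{3/2}\tau^{5/2}
\gtrsim e^{-C'\kappa}\eta^{-1/2}\tau^{5/2}\qquad(\tau\le u_0).
\label{low}
\end{align}
This completes the proof of (ii).

Let now $\eta\le\eta_0$, and allow the constants to depend on $\eta_0$. Then
$u_0\asymp\eta$. Since $n$ is nondecreasing, eq.~(\ref{low}) gives the lower
bound in eq.~(\ref{goal}) for $\tau\le\min\{1,C_3\eta\}$, with any fixed $C_3$.
On $G$, the event $\{Y(0)\le1/4,\ |g_1|\le1,\ |g_2|\le1\}$ has
$\Pr_g\gtrsim1$. It implies $\alpha^2\le\frac43(f_1^2+f_2^2)\lesssim\eta^2$. If
$C_3\eta\le\tau\le1$ with $C_3$ large, and $d_2\le c\tau$, then
$\hl_1\le\alpha+d_2\le\tau$. So $n(\tau)\gtrsim\tau^2$ by eq.~(\ref{gaplow}).
Without the restriction on $d_2$, the same event implies
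$\hl_k\le\alpha+d_{k+1}\lesssim\gamma_k$ for all $k$. Hence
$n(\tau)\gtrsim\Phi(\tau)$ for $C\le\tau\le\gamma_N$. The range $1\le\tau\le C$
follows from $n(1)\gtrsim1$. This proves (i).

Finally, fix $\nu$ and $\eta$ and let $N\to\infty$. For each $K$, Ram\'irez and
Rider~\cite{RR} proved that $(Ns_1,\dots,Ns_K)$ converges in law to the first
$K$ points of a strictly increasing sequence of positive random variables. The
$d_k$ and $w_k$ therefore converge jointly in law. For $\gamma_k\ge2X$,
eq.~(\ref{X}) gives $f_k^2/d_k^2\lesssim X^3\beta_kg_k^2$, which is summable.
Since $X$ is tight, the tails of both series in eq.~(\ref{secular}) are small in
probability, uniformly in $N$, $\alpha$ and bounded $\hl$. Both series are
strictly monotone between their poles, so $\alpha$ and each $\hl_k$ converge in
law. The number of $\hl_k\le\tau$ is at most $\Phi(X(1+\tau))$ and is thus
uniformly integrable. Hence $n(\tau)$ converges at the continuity points of its
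limit, which proves (iii).

\medskip
In summary, the plateau, the quadratic law and the quartic law all follow from
minimizing the single energy (\ref{model}), together with their dependence on
$\delta z$. The distribution of the distance to marginal stability is an output
of the calculation, eq.~(\ref{peps}). Its vanishing at the origin is essential
in a finite cell, where a lowest eigenvalue with nonzero density at zero would
give $D(\omega)\propto\omega$. The asymptotic exponent is $4$ for every
$\sigma>0$. For small $\eta$ it is preceded by an $\omega^3$ regime on
$\eta^{1/2}\nu^{-1/3}\ll y\ll\nu^{-1/3}$, which reflects the level repulsion
seen from an extreme eigenvalue~\cite{PS}. For large $\eta$ the amplitude is
exponentially small in $\kappa$.

The following questions are not settled by our results.
\begin{itemize}
\item As in Ref.~\onlinecite{Ikeda}, the cells are independent, so there are no
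phonons or elastic far fields. The choice $N\propto1/\delta z$ is taken from the
measured mode volume~\cite{SMWI}, and the collapse requires fixed $\eta$, that
is, $\sigma^2\propto\delta z$. Deriving these two choices for a packing in finite
dimensions remains open.

\item Exponents below $4$ have been reported for rapidly quenched
glasses~\cite{LB}, and a strongly reduced amplitude with exponent $4$ for stable
ones~\cite{Wang}. The model shows both behaviors, at small and large $\eta$
respectively. This suggests that $\eta$ plays the role of the degree of
annealing, but we have not related it to a preparation protocol.

\item For the one-sided perceptron we have treated the network stable minima.
Its global minimum must also compete with other contact networks, which may
change the spectrum at the lowest frequencies.

\item Equation~(\ref{main}) concerns the integrated density, up to constant
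factors, and we have determined the pointwise asymptotics only as $\omega\to0$.
A closed form of the scaling function might be accessible from
eq.~(\ref{exact}).
\end{itemize}

\end{document}
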